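\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\Sk}{\mathfrak S_k}

\begin{document}

\title{The $1/N$ Expansion of Tensor Models\\ from a Linear Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gurau's theorem that the cumulants of the quartic melonic
tensor model are explicit series in $1/N$ up to factorially bounded rest terms.
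Integration by parts gives a linear equation for the expectations of the intermediate
field, and a geometric series solves it. Testing the cumulants on diagonal tensors then
gives their scaling with $N$. The estimates use no forest formula, no Weingarten calculus
and no counting of graphs or faces. The rest bound holds throughout the cardioid in
which the cumulants were known to be analytic. Uniform Borel summability and the large
$N$ limit follow.
\end{abstract}

\section{Introduction}

Random tensors of rank $D\ge3$ \cite{review} generate $D$-dimensional triangulations in the
way random matrices generate surfaces, and their Feynman graphs can be sorted by powers of
$1/N$ \cite{complete,uncoloring}. Since the sum over all graphs diverges, this sorting does
not by itself describe the probability measure. Gurau \cite{Gurau} closed the gap for the
quartic melonic model. He proved that each rescaled cumulant is a convergent sum over
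trees with fewer than $s$ loop edges, plus a rest term of order $s!\,N^{-s(D-2)}$.

His proof rests on the Loop Vertex Expansion (LVE) \cite{LVE}. One passes to an
intermediate field, introduces replicas, and computes a logarithm with the forest formula
\cite{BKAR}. Weingarten calculus \cite{ColSni} separates the trace invariants, and an
inequality on permutations, proved by induction with six cases, controls the powers of $N$.
Each tree amplitude is then Taylor expanded, and the decorated trees are counted. The
extension to all quartic interactions \cite{DGR} follows the same plan and adds iterated
Cauchy--Schwarz inequalities. Recent work on cumulants, such as \cite{Riv1,Riv2}, also
builds on the LVE. For a scalar field, Zhao \cite{Zhao} has replaced the forest formula
by a nonlinear flow equation solved inductively.

From \cite{Gurau} we keep the intermediate field and the representation of its resolvent as
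an average of tensor products. Two observations replace the other steps.

The first is that the normalized expectation in the intermediate field obeys a
\emph{linear} equation. The operator in this equation is a contraction when
$8D|\lambda|<\cos^2(\frac12\arg\lambda)$, where $\lambda$ is the coupling constant. This is
exactly the cardioid obtained from the LVE. One form of the equation shows that the
partition function does not vanish, and bounds all expectations. A second form, iterated
$s$ times, gives the expansion together with its rest term.

The second is that the coefficient of a trace invariant can be read off by evaluating the
cumulant on diagonal tensors. This produces one factor of order $N$ for each connected
component of the invariant, which is the factor that the inequality on permutations
supplies in \cite{Gurau}.

The tools are classical. The Gaussian interpolation is the one used in Stein's method
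\cite{Barbour}. Excluding zeros of a partition function by solving a linear equation is the
Kirkwood--Salsburg strategy \cite[Ch.~4]{Ruelle}. Closest to our expansion is the work of
Guionnet and Maurel-Segala \cite{GMS,MS}, who invert a Schwinger--Dyson operator in weighted
$\ell^1$ norms after dividing by the degree. They treat real convex matrix potentials and take
their a priori bounds from concentration of measure, which is not available for our complex
weight. Loop equations for the present intermediate field were studied in \cite{NDE,BD}.
The factor $s!$ comes from the shrinking radii of the abstract Cauchy--Kovalevskaya theorem
\cite{Nirenberg}. Finally, it is a familiar fact that trace invariants of diagonal (GHZ)
tensors count connected components.

Section \ref{sec:prereq} fixes the notation. Section \ref{sec:quart} defines the model,
states the results and compares them with those of \cite{Gurau}. All proofs are in
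Section \ref{sec:proofs}.

\section{Prerequisites}\label{sec:prereq}

\subsection{Generalities on Tensor Models}

Fix $D\ge3$. A tensor is a vector $T\in(\CC^N)^{\otimes D}$ with entries $T_{\vec n}$, where
$\vec n=(n^1,\dots,n^D)$. The position $c$ of an index is its color. We write $T_{(c)}$ for
$T$ viewed as an $N\times N^{D-1}$ matrix with row index $n^c$, and $\Tr_{\hat c}$ for the
partial trace over all colors other than $c$. Thus
$\Tr_{\hat c}(JI^\dagger)=J_{(c)}I_{(c)}^\dagger$ for any two tensors $I,J$.

A \emph{$D$-colored graph} with $k$ labelled white and $k$ labelled black vertices is a tuple
$\cB=(\sigma_1,\dots,\sigma_D)$ of permutations in $\Sk$. An edge of color $c$ joins the black
vertex $l$ to the white vertex $\sigma_c(l)$. Let $C(\cB)$ be the number of connected
components. For $\pi\in\Sk$, the graph $\pi\cB=(\pi\sigma_1,\dots,\pi\sigma_D)$ is $\cB$ with
its white vertices relabelled. Put
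\[
 \delta^{\cB}_{n\bar n}=\prod_{l=1}^k\prod_{c=1}^D\delta_{\bar n^c_l,\;n^c_{\sigma_c(l)}} .
\]
By Schur--Weyl duality \cite{Weyl}, an array indexed by
$\vec n_1,\vec{\bar n}_1,\dots,\vec n_k,\vec{\bar n}_k$ is a linear combination of the
$\delta^{\cB}$ if it is invariant under $U(N)^D$. Here the $c$-th unitary acts on the indices
$n_l^c$, and its complex conjugate on the $\bar n_l^c$. We always assume $N\ge k$, so that the
coefficients are unique (see Lemma \ref{lem:test}). The cumulants of an invariant measure
therefore define numbers $K(\cB,N)$, the \emph{rescaled cumulants}, by
\begin{equation}\label{eq:K}
 \kappa\bigl(T_{\vec n_1},\bar T_{\vec{\bar n}_1},\dots,T_{\vec n_k},\bar T_{\vec{\bar n}_k}\bigr)
 =\sum_{\cB}N^{D-2k(D-1)-C(\cB)}\,K(\cB,N)\;\delta^{\cB}_{n\bar n}.
\end{equation}

\subsection{Borel Summability}

A family $f_N(\lambda)$ is \emph{Borel summable uniformly in $N$} if it is analytic in a disk
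$\re\lambda^{-1}>R^{-1}$ and satisfies there
\[
 \Bigl|f_N(\lambda)-\sum_{m<s}f_{N,m}\lambda^m\Bigr|\le a\,b^s\,s!\,|\lambda|^s
 \qquad(s\ge0),
\]
with $R,a,b>0$ independent of $N$. By the Nevanlinna--Sokal theorem \cite{Sokal}, $f_N$ is then
the Borel sum of $\sum_m f_{N,m}\lambda^m$.

\subsection{Decorated Trees and Maps}

Graphs are needed only to name the terms of the expansion. A \emph{map} $\cG$ is a finite
connected graph, with loops and multiple edges allowed, together with
\begin{itemize}
\item a cyclic order of the half-edges at each vertex,
\item a color in $\{1,\dots,D\}$ on each edge,
\item $k$ marks, called cilia and labelled $1,\dots,k$, placed in corners of $k$ distinct
vertices.
\end{itemize}
Maps are taken up to isomorphism. As $k\ge1$, they have no nontrivial automorphism. A map with
$n$ vertices and $\mathsf e(\cG)$ edges has \emph{loop number}
$q(\cG)=\mathsf e(\cG)-n+1$. It is a plane tree decorated by $q(\cG)$ further edges.

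Keep all the vertices of $\cG$ and only its edges of color $c$. The boundary components of
this ribbon graph are the \emph{faces} of color $c$. Let $\mathsf f(\cG)$ be the number of
faces, of all colors, that carry no cilium. Let $\beta_c(l)$ be the cilium preceding the cilium
$l$ on its face of color $c$, and put $\partial\cG=(\beta_1,\dots,\beta_D)$. We define the
power series in $\lambda$
\begin{equation}\label{eq:Kq}
\begin{split}
 \Gamma_q(\cB,N)&=N^{-D+k(D-1)+C(\cB)}\sum_{\cG:\ q(\cG)=q,\ \partial\cG=\cB}
 \Bigl(\frac{-2\lambda}{N^{D-1}}\Bigr)^{\mathsf e(\cG)}N^{\mathsf f(\cG)},\\
 K_q(\cB,N)&=\sum_{\pi\in\Sk}\Gamma_q(\pi\cB,N).
\end{split}
\end{equation}

\section{The Quartically Perturbed Gaussian Measure}\label{sec:quart}

For $\lambda>0$, let $K(\cB,N)$ be the rescaled cumulants of the probability measure
\begin{equation}\label{eq:measure}
 d\mu^{(4)}\propto\exp\Bigl[-N^{D-1}\Bigl(T^\dagger T
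 +\lambda\sum_{c=1}^D\Tr\bigl[(T_{(c)}T_{(c)}^\dagger)^2\bigr]\Bigr)\Bigr]\,dT\,d\bar T .
\end{equation}
Complex couplings are written $\lambda=|\lambda|e^{\imath\varphi}$ with $|\varphi|<\pi$.

\begin{theorem}[The $1/N$ expansion]\label{thm:main}
Let $k\ge1$ and $0<\eta<1$. There are constants $a=a(k,D,\eta)$ and $b=b(D,\eta)\ge1$ such
that the following holds for every $\cB$ with $2k$ vertices and every $N\ge k$.
\begin{enumerate}
\item[(i)] $K(\cB,N)$ continues analytically to the cardioid
$0<8D|\lambda|<\cos^2\frac\varphi2$.
\item[(ii)] The sums \eqref{eq:Kq} converge absolutely for $8D|\lambda|<1$. For
$8D|\lambda|\le\eta$,
\[
 |K_q(\cB,N)|\le a\,b^q\,q!\;\frac{|\lambda|^{q+k-1}}{N^{q(D-2)}} .
\]
\item[(iii)] For $0<8D|\lambda|\le\eta\cos^2\frac\varphi2$ and every $s\ge0$,
\[
 \Bigl|K(\cB,N)-\sum_{q=0}^{s-1}K_q(\cB,N)\Bigr|
 \le\frac{a\,b^s\,s!}{N^{s(D-2)}}\;
 \frac{|\lambda|^{s+k-1}}{\bigl(\cos\frac\varphi2\bigr)^{2s+3k-2}} .
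\]
\end{enumerate}
\end{theorem}

The main theorem of \cite{Gurau} (Theorem 8 of the arXiv version) is part (iii) with
$\eta=4/25$ and with the larger exponent $2s+3k-1$ on the cosine. Its explicit terms are
written with interpolation parameters and Weingarten functions. We check in
Section \ref{sec:compare} that they reduce to \eqref{eq:Kq}. Part (i) is the analyticity
statement of \cite[Corollary 1]{Gurau}, and the case $s=0$ of (iii) is the scaling bound of
\cite[Theorem 5]{Gurau}. The LVE formulas through which these results were reached are neither
used nor rederived here.

The two other conclusions of \cite{Gurau} about the cumulants follow quickly.

\begin{corollary}[Borel summability]\label{cor:borel}
Each $K(\cB,N)$ is Borel summable in $\lambda$ uniformly in $N$.
\end{corollary}

\begin{corollary}[The large $N$ limit]\label{cor:limit}
Let $\cB^{(2)}$ be the graph with two vertices. In the whole cardioid,
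\[
 \lim_{N\to\infty}K(\cB^{(2)},N)=\frac{\sqrt{1+8D\lambda}-1}{4D\lambda}.
\]
\end{corollary}

For $0<\lambda<1/(8D)$, this limit and the scaling bound verify the hypotheses of the Gaussian
universality theorem of \cite{universality}.

\section{Proofs}\label{sec:proofs}

We first prove an expansion for a general complex perturbation of a Gaussian weight
(Proposition \ref{prop:main}). Two lemmas then fit the tensor model into that setting.

\subsection{Technical prerequisites}

\noindent{\bf Norms.} Let $\cH$ be the real vector space of $D$-tuples $X=(X_1,\dots,X_D)$ of
Hermitian $N\times N$ matrices. On its complexification $\cH_\CC=M_N(\CC)^D$ consider the
bilinear form and the norm
\[
 X\cdot Y=\frac1N\sum_c\Tr(X_cY_c),\qquad \|Y\|=\max_c\|Y_c\|_{\rm op}.
\]
The gradient, the divergence, the Laplacian and the standard Gaussian vector $\xi\in\cH$ all
refer to the bilinear form. Sizes are always measured with the norm.

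For a smooth function $F$ on $\cH$ with values in $\CC$ or $\cH_\CC$, extend the directional
derivative $\partial_YF$ complex linearly to $Y\in\cH_\CC$, and set
\[
 |F|_n=\sup_{X\in\cH}\ \sup_{\|Y_1\|,\dots,\|Y_n\|\le1}
 \|\partial_{Y_1}\cdots\partial_{Y_n}F(X)\|,
 \qquad \|F\|_r=\sum_{n\ge0}\frac{r^n}{n!}\,|F|_n .
\]
The scalar functions with $\|F\|_r<\infty$ form a Banach space $\cA_r$. It contains the plane
waves $e^{\imath P\cdot X}$, $P\in\cH$. We write $\|F\|_r^0$ for the same expression with the
supremum over $X$ replaced by the value at $X=0$. This requires $F$ to be defined only near $0$.

The $N^2$ products of powers of the clock and shift matrices are unitary, and they are
orthonormal for $N^{-1}\Tr(U^\dagger U')$. Placing each of them in each of the $D$ slots gives
a basis $(U)$ of $\cH_\CC$ with dual basis $(U^\dagger)$. Hence
$\Delta=\sum_U\partial_U\partial_{U^\dagger}$, and
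\begin{equation}\label{eq:laplace}
 |\Delta F|_n\le DN^2\,|F|_{n+2}.
\end{equation}

\medskip
\noindent{\bf The linear equation.} Let $\hbar>0$, and let $V:\cH\to\CC$ be smooth with bounded
gradient. Define
\[
 \langle F\rangle=\int_{\cH}F(X)\,e^{(V(X)-\frac12X\cdot X)/\hbar}\,dX,\qquad Z=\langle1\rangle .
\]
The weight has Gaussian decay, because $V$ grows at most linearly. For $h\ge0$ and $u\in[0,1]$
put $X_u=uX+\sqrt{h(1-u^2)}\,\xi$. With $\EE$ the expectation over $\xi$, define
\[
 (A_hF)(X)=\int_0^1\nabla V(X)\cdot\EE\,(\nabla F)(X_u)\,du,\qquad
 (LF)(X)=\int_0^1u\,(\Delta F)(uX)\,du .
\]

\begin{lemma}\label{lem:ibp}
If $F\in\cA_r$ for some $r>0$, then
\begin{align}
 \langle F\rangle&=Z\,\EE F(\sqrt\hbar\,\xi)+\langle A_\hbar F\rangle,\label{eq:first}\\
 \langle F\rangle&=Z\,F(0)+\langle A_0F\rangle+\hbar\,\langle LF\rangle.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
For $u<1$, Gaussian integration by parts in $\xi$ gives
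\[
 \frac{d}{du}\EE F(X_u)=X\cdot\EE(\nabla F)(X_u)-hu\,\EE(\Delta F)(X_u).
\]
Integration by parts in $X$ gives
$\langle X\cdot W\rangle=\langle\nabla V\cdot W+\hbar\operatorname{div}W\rangle$ for the vector
field $W(X)=\EE(\nabla F)(X_u)$, whose divergence is $u\,\EE(\Delta F)(X_u)$. Both steps are
legitimate because all derivatives of $F$ are bounded. Therefore
\[
 \frac{d}{du}\bigl\langle\EE F(X_u)\bigr\rangle
 =\bigl\langle\nabla V\cdot\EE(\nabla F)(X_u)\bigr\rangle
 +(\hbar-h)\,u\,\bigl\langle\EE(\Delta F)(X_u)\bigr\rangle .
\]
Integrate over $u\in[0,1]$, once with $h=\hbar$ and once with $h=0$.
\end{proof}

The integral over $u$ makes up for one derivative. So $A_h$ loses no derivative, and $L$ loses
only one.

\begin{lemma}\label{lem:ops}
For $h\ge0$ and $0<r'<r$,
\[
 \|A_hF\|_r\le\frac{\|\nabla V\|_r}{r}\,\|F\|_r,\qquad
 \|LF\|_{r'}\le\frac{DN^2}{r(r-r')}\,\|F\|_r .
\]
For $A_0$ and $L$, the same bounds hold with $\|\cdot\|^0$ in place of $\|\cdot\|$.
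\end{lemma}

\begin{proof}
Differentiate $A_hF$ $n$ times. If $m$ of the derivatives fall on $F$, they produce a factor
$u^m$, whose integral is $1/(m+1)$. Since $Y\cdot\nabla F=\partial_YF$, the Leibniz rule gives
\[
 \frac{|A_hF|_n}{n!}\le\sum_{m=0}^n\frac{|\nabla V|_{n-m}}{(n-m)!}\;\frac{|F|_{m+1}}{(m+1)!}.
\]
Multiply by $r^n$ and sum over $n$ to get the first bound. In the same way \eqref{eq:laplace}
gives
\[
 \frac{|LF|_n}{n!}\le\frac{DN^2\,|F|_{n+2}}{n!\,(n+2)}=DN^2\,(n+1)\,\frac{|F|_{n+2}}{(n+2)!},
\]
and the second bound follows from $(n+1)(r')^n(r-r')\le r^{n+1}$. For the last assertion,
observe that $uX=0$ when $X=0$.
\end{proof}

\begin{proposition}\label{prop:main}
Let $0<\theta<1$ and suppose that $\|\nabla V\|_r\le\theta^2r$. Then $Z\ne0$. For $F\in\cA_r$
and $s\ge0$, the expectation $\omega(F)=\langle F\rangle/Z$ satisfies
\[
 \omega(F)=\sum_{q<s}\hbar^q\,\omega_q(F)+\hbar^s\,\tilde\omega_s(F),
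\]
where the coefficients
\begin{equation}\label{eq:omegaq}
 \omega_q(F)=\sum_{m_0,\dots,m_q\ge0}\bigl(A_0^{m_0}LA_0^{m_1}\cdots LA_0^{m_q}F\bigr)(0)
\end{equation}
do not depend on $\hbar$, and
\begin{equation}\label{eq:omegabound}
 |\omega_s(F)|,\ |\tilde\omega_s(F)|\le
 \frac{s!}{1-\theta}\Bigl(\frac{eDN^2}{\theta(1-\theta)^2r^2}\Bigr)^s\,\|F\|_r .
\end{equation}
The convergence of \eqref{eq:omegaq} and the bound on $\omega_s(F)$ remain valid if
$\|\cdot\|_r$ is replaced by $\|\cdot\|^0_r$ in both hypothesis and conclusion.
\end{proposition}

\begin{proof}
Let $\rho\in[\theta r,r]$. By Lemma \ref{lem:ops}, $A_h$ has norm at most $\theta$ on
$\cA_\rho$. For $F\in\cA_\rho$ we have $\sup|A_\hbar^mF|\le\theta^m\|F\|_\rho\to0$, so
iterating \eqref{eq:first} gives
\begin{equation}\label{eq:apriori}
 \langle F\rangle=Z\sum_{m\ge0}\EE\,(A_\hbar^mF)(\sqrt\hbar\,\xi),
 \qquad\text{hence}\qquad
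 |\langle F\rangle|\le|Z|\,\frac{\|F\|_\rho}{1-\theta}.
\end{equation}
If $Z$ were zero, taking plane waves for $F$ would show that the Fourier transform of the
weight vanishes identically. The weight is integrable and nowhere zero, so $Z\neq0$.

Let $S=\sum_{m\ge0}A_0^m=(1-A_0)^{-1}$. Equation \eqref{eq:second}, applied to $SF$, reads
\[
 \omega(F)=(SF)(0)+\hbar\,\omega(LSF).
\]
Iterating $s$ times gives the expansion, with $\tilde\omega_s(F)=\omega((LS)^sF)$. To justify
the iteration and bound the result, lower the radius from $r$ to $\theta r$ in $s$ equal steps,
one at each $L$. Lemma \ref{lem:ops} gives, with $0^0=1$,
\begin{equation}\label{eq:word}
 \bigl\|A_0^{m_0}LA_0^{m_1}\cdots LA_0^{m_s}F\bigr\|_{\theta r}
 \le\theta^{m_0+\dots+m_s}\Bigl(\frac{s\,DN^2}{\theta(1-\theta)r^2}\Bigr)^s\|F\|_r .
\end{equation}
For $\omega_s$, sum over all the $m_i$. For $\tilde\omega_s$, sum with $m_0=0$ and apply
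\eqref{eq:apriori}. In both cases $s^s\le e^ss!$ yields \eqref{eq:omegabound}. The estimate
\eqref{eq:word} involves only $A_0$ and $L$, so it also holds for $\|\cdot\|^0$.
\end{proof}

\medskip
\noindent{\bf The resolvent.} For $Y\in\cH_\CC$ let
$\hat Y=\sum_c1^{\otimes(c-1)}\otimes Y_c\otimes1^{\otimes(D-c)}$, and put
\[
 G(X)=(z+\imath\hat X)^{-1},\qquad V_0(X)=-N^{-D}\Tr\log(1+\imath\hat X/z),
\]
with the principal logarithm. These functions are smooth on all of $\cH$ if $\re z>0$, and near
$X=0$ for every $z\ne0$. Call a tensor $J$ \emph{flat} if $\|J_{(c)}\|_{\rm op}\le1$ for all $c$.

\begin{lemma}\label{lem:res}
Let $I,J$ be flat and $f(X)=N^{-1}I^\dagger G(X)J$. Let $x>0$ and $r=x/(2D)$. If $\re z\ge x$,
then
\[
 \|\nabla V_0\|_r\le\frac2x,\qquad\|f\|_r\le\frac2x,\qquad\|\nabla f\|_r\le\frac4{x^2}.
\]
If only $|z|\ge x$, the same bounds hold for $\|\cdot\|_r^0$.
\end{lemma}

\begin{proof}
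From $\partial_YV_0=-\imath N^{-D}\Tr(G\hat Y)$ and $\partial_YG=-\imath G\hat YG$ we get
\[
 (\nabla V_0)_c=-\imath N^{1-D}\Tr_{\hat c}G,\qquad
 (\nabla f)_c=-\imath\Tr_{\hat c}(GJI^\dagger G).
\]
Let $\cC$ be the closed convex hull of the operators $P_1\otimes\dots\otimes P_D$ with all
$\|P_c\|_{\rm op}\le1$. It is stable under products. For $P,Q\in\cC$,
\begin{equation}\label{eq:three}
 \|N^{1-D}\Tr_{\hat c}P\|_{\rm op}\le1,\qquad
 \|\Tr_{\hat c}(PJI^\dagger Q)\|_{\rm op}\le1,\qquad
 |N^{-1}I^\dagger PJ|\le1 .
\end{equation}
By convexity it suffices to check this for tensor products. The first bound is then clear. The
second holds because $PJ$ and $Q^\dagger I$ are flat: the matrix $(PJ)_{(c)}$ is $J_{(c)}$
multiplied on each side by a contraction. The third follows from the second by setting $Q=1$
and taking the normalized trace.

If $\|Y\|\le1$, then $\hat Y/D\in\cC$. If $\re z\ge x$, then
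\[
 xG(X)=\int_0^\infty xe^{-\alpha x}\;
 \Bigl[e^{-\alpha(z-x)}\bigotimes_{c=1}^De^{-\imath\alpha X_c}\Bigr]\,d\alpha\ \in\ \cC .
\]
If only $|z|\ge x$, we still have $xG(0)=x/z\in\cC$.

The three functions to be bounded contain $p=1$, $1$ and $2$ resolvents respectively. An $n$-th
derivative is a sum of $p(p+1)\cdots(p+n-1)$ terms, each with $p+n$ factors $G$ and $n$ factors
$\hat Y_i$. By \eqref{eq:three}, each term has norm at most $D^nx^{-p-n}$. Summing against
$r^n/n!$ gives $(x-Dr)^{-p}=(2/x)^p$.
\end{proof}

\medskip
\noindent{\bf Test tensors.} The next lemma isolates one trace invariant and produces the power
$C(\cB)$.

\begin{lemma}\label{lem:test}
Let $M=\lfloor N/k\rfloor\ge1$. For every $\cB$ with $2k$ vertices there are real flat tensors
$I_1,\dots,I_k,J_1,\dots,J_k$ such that
\[
 \sum_{n,\bar n}\delta^{\cB'}_{n\bar n}\prod_{l=1}^k(I_l)_{\vec n_l}(J_l)_{\vec{\bar n}_l}
 =\begin{cases}M^{C(\cB)}&\text{if }\cB'=\cB,\\0&\text{otherwise.}\end{cases}
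\]
\end{lemma}

\begin{proof}
Label $kM$ of the standard basis vectors of $\CC^N$ as $v_{l,j}$, with $l\le k$ and $j\le M$.
For $\cB=(\sigma_1,\dots,\sigma_D)$ set
\[
 I_l=\sum_{j=1}^Mv_{l,j}\otimes\dots\otimes v_{l,j},\qquad
 J_l=\sum_{j=1}^Mv_{\sigma_1(l),j}\otimes\dots\otimes v_{\sigma_D(l),j}.
\]
Each matrix $(I_l)_{(c)}$ or $(J_l)_{(c)}$ has $M$ entries equal to $1$, in distinct rows and
distinct columns, and zeros elsewhere. So these tensors are flat. Expanding the product assigns
a value $j$ to each of the $2k$ vertices. A term equals $1$ if $\sigma'_c(l)=\sigma_c(l)$ for
all $c,l$ and the values $j$ agree at the two ends of every edge. Otherwise it vanishes. This
leaves one free value of $j$ for each connected component.
\end{proof}

\subsection{Proofs of the Theorems}

\subsubsection{Proof of the $1/N$ expansion theorem \ref{thm:main}}

Put $z=(2\lambda)^{-1/2}$, so that $\re z=|z|\cos\frac\varphi2$. The cardioid becomes the
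half-plane $\re z>2\sqrt D$.

\medskip
\noindent{\it Step 1: the intermediate field.} Let $\lambda>0$ and $\hbar=N^{-D}$. The Gaussian
vector $X=\sqrt\hbar\,\xi$ satisfies $\EE e^{-\imath X\cdot Y}=e^{-\hbar Y\cdot Y/2}$. With
$Y_c=N^DT_{(c)}T_{(c)}^\dagger/z$ this says
\[
 \EE\exp\bigl(-\imath N^{D-1}\,T^\dagger\hat XT/z\bigr)
 =\exp\Bigl(-\lambda N^{D-1}\sum_c\Tr\bigl[(T_{(c)}T_{(c)}^\dagger)^2\bigr]\Bigr).
\]
Insert this in \eqref{eq:measure}. The double integral converges absolutely, and the integral
over $T$ is Gaussian with covariance $N^{1-D}R$, where $R=(1+\imath\hat X/z)^{-1}=zG$. Since
$\det R=e^{V_0/\hbar}$,
\[
 \int d\mu^{(4)}\;e^{\sum_{\vec n}(\bar J_{\vec n}T_{\vec n}+\bar T_{\vec n}J_{\vec n})}
 =\omega\Bigl(e^{N^{1-D}\sum_{\vec n,\vec{\bar n}}
 \bar J_{\vec n}R_{\vec n\vec{\bar n}}J_{\vec{\bar n}}}\Bigr),
\]
where $\omega$ is the expectation with potential $V_0$. Take the logarithm and differentiate at
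$J=\bar J=0$. Writing $\kappa_\omega$ for joint cumulants under $\omega$, we find that the left
side of \eqref{eq:K} equals
\[
 N^{-k(D-1)}\sum_{\pi\in\Sk}\kappa_\omega\bigl(R_{\vec n_{\pi(1)}\vec{\bar n}_1},\dots,
 R_{\vec n_{\pi(k)}\vec{\bar n}_k}\bigr).
\]
Conjugating each $X_c$ by a unitary $U_c$ preserves the weight and conjugates $R$ by
$\bigotimes_cU_c$. We may therefore define numbers $\Gamma(\cB)$ by
\begin{equation}\label{eq:Gamma}
 \kappa_\omega\bigl(R_{\vec n_1\vec{\bar n}_1},\dots,R_{\vec n_k\vec{\bar n}_k}\bigr)
 =\hbar^{k-1}\sum_{\cB}N^{k-C(\cB)}\,\Gamma(\cB)\,\delta^{\cB}_{n\bar n}.
\end{equation}
Comparison with \eqref{eq:K} gives
\begin{equation}\label{eq:KGamma}
 K(\cB,N)=\sum_{\pi\in\Sk}\Gamma(\pi\cB)\qquad\text{at }\hbar=N^{-D}.
\end{equation}

Definition \eqref{eq:Gamma} makes sense for all $\hbar>0$ and $\re z>0$, provided $Z\ne0$. From
now on $\hbar$ is a free parameter. Take the tensors of Lemma \ref{lem:test} and put
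\[
 f_l=N^{-1}I_l^\dagger GJ_l,\qquad V_t=V_0+\sum_{l=2}^kt_lf_l .
\]
Let $\omega^t$ be the expectation with potential $V_t$. Contracting \eqref{eq:Gamma} with the
test tensors gives
\begin{equation}\label{eq:extract}
\begin{split}
 \Gamma(\cB)&=\Bigl(\frac NM\Bigr)^{C(\cB)}z^k\,\hbar^{1-k}\,\kappa_\omega(f_1,\dots,f_k)\\
 &=\Bigl(\frac NM\Bigr)^{C(\cB)}z^k\;
 \partial_{t_2}\cdots\partial_{t_k}\,\omega^t(f_1)\Big|_{t=0}.
\end{split}
\end{equation}
For $k=1$ there is no variable $t$ and no derivative. Note that $(N/M)^{C(\cB)}\le(2k)^k$.

\medskip
\noindent{\it Step 2: analyticity and the rest term.} Let $x=\re z$. The hypothesis of (iii) is
$4D/x^2\le\eta$. Set
\[
 r=\frac{x}{2D},\qquad\theta^2=\frac{1+\eta}2,\qquad\epsilon=\frac{1-\eta}{16Dk}.
\]
For complex $t$ with all $|t_l|\le\epsilon x^3$, Lemma \ref{lem:res} gives
\begin{equation}\label{eq:contraction}
 \frac{\|\nabla V_t\|_r}{r}\le\frac{4D}{x^2}+8Dk\epsilon\le\theta^2 .
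\end{equation}
So Proposition \ref{prop:main} applies to $V_t$, and in particular $Z\ne0$.

At $t=0$, the integrals $\langle\,\cdot\,\rangle$ of products of entries of $R$ are holomorphic
in $\re z>0$, because $\|R\|_{\rm op}$ and $|e^{V_0}|$ are at most $|z|/\re z$. A cumulant is a
polynomial in these integrals and $1/Z$. Since $\eta<1$ is arbitrary, this proves (i).

Next, $\omega^t(f_1)$ is holomorphic in the polydisk $|t_l|<\epsilon x^3$, being a ratio of
entire functions whose denominator has no zero there. Each $\omega^t_q(f_1)$ is holomorphic
too, because the terms of \eqref{eq:omegaq} are polynomials in $t$ and the series converges
uniformly by \eqref{eq:word}. Hence so is $\tilde\omega^t_s(f_1)$. Let $\Phi_q$ and
$\tilde\Phi_s$ be the last line of \eqref{eq:extract} with $\omega^t$ replaced by $\omega_q^t$
and $\tilde\omega^t_s$. Then
\begin{equation}\label{eq:expansion}
 \Gamma(\cB)=\sum_{q<s}\hbar^q\,\Phi_q+\hbar^s\,\tilde\Phi_s .
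\end{equation}
Cauchy's estimate in $t$, the bound \eqref{eq:omegabound} and $\|f_1\|_r\le2/x$ give
\begin{equation}\label{eq:Phibound}
\begin{split}
 |\Phi_s|,\ |\tilde\Phi_s|
 &\le\frac{(2k)^k|z|^k}{(\epsilon x^3)^{k-1}}\;\frac{s!}{1-\theta}
 \Bigl(\frac{4eD^3N^2}{\theta(1-\theta)^2x^2}\Bigr)^s\,\frac2x\\
 &=a_0\,b^s\,s!\;N^{2s}\Bigl(\frac{|z|}{x}\Bigr)^k\Bigl(\frac1{2x^2}\Bigr)^{s+k-1},
\end{split}
\end{equation}
where
\[
 a_0=\frac{(4k)^k}{\epsilon^{k-1}(1-\theta)},\qquad b=\frac{8eD^3}{\theta(1-\theta)^2}.
\]
We have $|z|/x=1/\cos\frac\varphi2$ and $1/(2x^2)=|\lambda|/\cos^2\frac\varphi2$. At
$\hbar=N^{-D}$ we also have $\hbar^sN^{2s}=N^{-s(D-2)}$. By \eqref{eq:KGamma}, this proves (iii)
with $a=k!\,a_0$, once we know that $\Phi_q=N^{Dq}\,\Gamma_q(\cB,N)$.

\medskip
\noindent{\it Step 3: the coefficients.} Each term of the series \eqref{eq:omegaq} for
$\omega_q^t(f_1)$ is a polynomial in finitely many derivatives of $V_t$ and $f_1$ at $X=0$. It
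is thus a polynomial in $t$ and $1/z$. Now let $x>0$ be any number with $4D/x^2\le\eta$. By
Lemma \ref{lem:res}, the bound \eqref{eq:contraction} holds for $\|\cdot\|^0_r$ whenever
$|z|\ge x$. By the last part of Proposition \ref{prop:main} and \eqref{eq:word}, the series
converges uniformly for $|z|\ge x$ and $|t_l|\le\epsilon x^3$, and $\Phi_q$ obeys
\eqref{eq:Phibound} there. As $\eta<1$ is arbitrary, $\Phi_q$ is holomorphic in
$|z|>2\sqrt D$. Choosing $x=|z|$ gives
\begin{equation}\label{eq:disk}
 |\Phi_q|\le a_0\,b^q\,q!\,N^{2q}\,|\lambda|^{q+k-1}\qquad\text{for }8D|\lambda|\le\eta .
\end{equation}
In particular $\Phi_q$ is bounded at infinity. So it is a power series in $1/z$ that converges
for $|z|>2\sqrt D$.

Ordinary perturbation theory identifies this series. Fix $N$ and $\hbar$, and let
$z\to+\infty$. The functions $R$ and $e^{V_0/\hbar}$ are smooth in the real variable $1/z$, and
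each of their derivatives is bounded by a polynomial in $X$, uniformly in $1/z$. So the left
side of \eqref{eq:Gamma} has an asymptotic series in $1/z$, computed by Wick's theorem from
\[
 R=\sum_{p\ge0}\Bigl(\frac{-\imath\hat X}z\Bigr)^p,\qquad
 \frac{V_0}\hbar=\frac1{\hbar N^D}\sum_{p\ge1}\frac1p\Tr\Bigl[\Bigl(\frac{-\imath\hat X}z\Bigr)^p\Bigr]
\]
and the covariance
$\EE\,(X_c)_{ij}(X_{c'})_{j'i'}=\hbar N\,\delta_{cc'}\delta_{ii'}\delta_{jj'}$. The connected
Feynman graphs are the maps of Section \ref{sec:prereq}, with the $k$ factors $R$ as ciliated
vertices. There are no symmetry factors, since maps have no automorphisms. Each edge contributes
$-2\lambda\hbar N$, each vertex without a cilium contributes $(\hbar N^D)^{-1}$, and each face
without a cilium contributes $N$. A map therefore has weight
\[
 (\hbar N^D)^{q(\cG)+k-1}\Bigl(\frac{-2\lambda}{N^{D-1}}\Bigr)^{\mathsf e(\cG)}
 N^{\mathsf f(\cG)}\;\delta^{\partial\cG}_{n\bar n}.
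\]
Thus the asymptotic series of $\Gamma(\cB)$ is $\sum_q\hbar^qN^{Dq}\,\Gamma_q(\cB,N)$.

On the other hand $\Phi_s$ and $\tilde\Phi_s$ are $O(z^{-2s})$, so by \eqref{eq:expansion} the
same asymptotic series is $\sum_q\hbar^q\Phi_q$. In both expressions the coefficient of each
power of $1/z$ is a polynomial in $\hbar$, and these polynomials agree for all $\hbar>0$. Hence
$\Phi_q=N^{Dq}\,\Gamma_q(\cB,N)$ as power series.

It follows that $\Gamma_q(\cB,N)$ converges for $8D|\lambda|<1$. Maps with the same number of
edges contribute with the same sign, so the sum over maps converges absolutely. The bound in
(ii) is \eqref{eq:disk}, summed over $\pi$. This proves (ii) and completes (iii). \qed

\subsubsection{Proof of corollary \ref{cor:borel}}

In the disk $\re\lambda^{-1}>32D$ we have $|\lambda|<1/(32D)$ and
$\cos^2\frac\varphi2>\frac12$. So (iii) applies with $\eta=\frac12$, and
\[
 \Bigl|K-\sum_{q<s}K_q\Bigr|\le2^{3k/2}\,a\,(2b)^s\,s!\,|\lambda|^s .
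\]
By (ii), $|K_q|\le ab^qq!$ on the circle of radius $1/(16D)$. By Cauchy's estimate, $K_q$
differs in our disk from its Taylor polynomial of degree $s-1$ by at most
$2ab^qq!\,(16D|\lambda|)^s$. The sum of these errors over $q<s$ is at most
$2a\,(16Db)^ss!\,|\lambda|^s$. Since $K_q=O(\lambda^q)$, the Taylor polynomials add up to the
truncation of the formal series $\sum_{q\ge0}K_q$. No constant depends on $N$. \qed

\subsubsection{Proof of corollary \ref{cor:limit}}

By (iii) with $s=1$, it suffices to compute $K_0(\cB^{(2)},N)$. The maps with $k=1$, $q=0$ and
$m$ edges are the $D^m\frac1{m+1}\binom{2m}m$ rooted plane trees with colored edges. A tree with
$m_c$ edges of color $c$ has $m+1-m_c$ faces of that color, and one of them carries the cilium.
Thus $\mathsf f=(D-1)m$, and
\[
 K_0(\cB^{(2)},N)=\sum_{m\ge0}\frac1{m+1}\binom{2m}{m}(-2D\lambda)^m
 =\frac{\sqrt{1+8D\lambda}-1}{4D\lambda}.
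\]
\qed

\subsubsection{The terms in their original form}\label{sec:compare}

This paragraph only translates notation, and the proofs above do not depend on it. For
$\cB=(\sigma_1,\dots,\sigma_D)$, the term with $q$ loop edges in \cite[Theorem 8]{Gurau} is
$k!\,N^{-D+k(D-1)+C(\cB)}$ times
\begin{equation}\label{eq:original}
 \sum_{n\ge k}\ \sum_{\cT,\mathcal L}\frac{w(\cG,\cT)}{n!\,q!}
 \Bigl(\frac{-\lambda}{N^{D-1}}\Bigr)^{\mathsf e(\cG)}N^{\mathsf f(\cG)}
 \prod_{c=1}^D\ \sum_{\tau\in\Sk}{\rm Wg}(N,\tau\sigma_c^{-1})\,N^{\#(\tau\beta_c^{-1})}.
\end{equation}
Here $\cT$ is a plane tree with $n$ labelled vertices, $k$ labelled cilia and colored oriented
edges. The set $\mathcal L$ consists of $q$ colored loop edges, whose $2q$ ends are inserted one
after the other. The resulting map is $\cG$, with $\partial\cG=(\beta_c)$, and $\#$ counts
cycles. The weight is
\[
 w(\cG,\cT)=\int_{[0,1]^{n-1}}du\ \prod_{\ell\in\mathcal L}\ \min_{g\in P_\ell}u_g ,
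\]
where $P_\ell$ is the set of edges on the path in $\cT$ joining the ends of $\ell$, and an empty
minimum is $1$. At each order in $\lambda$ the sum is finite, and three facts simplify it.
\begin{itemize}
\item For $N\ge k$, the Weingarten function ${\rm Wg}(N,\cdot)$ is the convolution inverse of
the class function $N^{\#(\cdot)}$ on $\Sk$ \cite{ColSni}. So the product over $c$ is $1$ if
$\partial\cG=\cB$, and $0$ otherwise.
\item Each pair formed by a map and one of its spanning trees occurs
$n!\,2^{n-1}\cdot q!\,2^q=n!\,q!\,2^{\mathsf e(\cG)}$ times.
\item Give the edges of $\cG$ independent uniform weights in $[0,1]$. A spanning tree has
maximal weight exactly when every other edge $\ell$ is lighter than all edges of $P_\ell$. This
event has probability $w(\cG,\cT)$. Hence $\sum_\cT w(\cG,\cT)=1$, as in \cite{RW}.
\end{itemize}
The term of \cite{Gurau} is therefore $k!\,\Gamma_q(\cB,N)$. The factor $k!$ stands there for the
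sum over relabellings of $\cB$, which is written out in \cite{DGR} and in \eqref{eq:Kq}. Steps 2
and 3 treat each $\Gamma(\cB)$ separately. So Theorem \ref{thm:main} also holds, with the same
constants, for $k!\,\Gamma(\cB)$ at $\hbar=N^{-D}$ and $k!\,\Gamma_q(\cB,N)$ in place of $K$ and
$K_q$. Both conventions are thus covered.

\end{document}
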